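\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hsp}{\mathbf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\Ccpt}{C^\infty_{\mathrm{cpt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dB}{\,\mathrm{d}B}
\newcommand{\Text}{T_{\mathrm{extinct}}}
\newcommand{\hatT}{\hat T}
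\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of extinction for SPME with transport noise]
{A short proof of finite time extinction for the 1D stochastic porous
medium equation with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hensel's theorem that solutions of the porous medium
equation with Stratonovich transport noise on a bounded interval, with zero
boundary values, vanish after an explicit and almost surely finite stopping
time. The weak solution is compared directly with a Barenblatt profile carried
along by the Brownian motion. The required comparison principle follows from
the scalar It\^o formula, applied to the mass lying between two points, and
three integrations by parts. The argument needs no approximation of the equation,
no regularity theory and no viscosity solutions.
\end{abstract}

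\maketitle

\section{Introduction}
Let $I=(0,L)$ be a bounded interval, let $m>1$ and $\nu>0$, and let $B$ be a
standard Brownian motion. This note concerns the Cauchy--Dirichlet problem
\begin{align}
\label{eq:SPME}
\mathrm{d}u&=\partial_{xx}u^m\dt+\nu\,\partial_xu\circ\mathrm{d}B_t
&&\text{in } I\times(0,\infty),\\
\label{eq:IC}
u(\cdot,0)&=u_0&&\text{in } I,\\
\label{eq:BC}
u&=0&&\text{on }\partial I\times(0,\infty),
\end{align}
where $u_0\geq0$ is smooth with compact support in $I$. In It\^o form the noise
term is $\frac{\nu^2}{2}\partial_{xx}u\dt+\nu\,\partial_xu\dB_t$.

Extinction in finite time is usually associated with fast diffusion, $m<1$; see
Barbu, Da~Prato and R\"ockner~\cite{BDR} for multiplicative noise and
Turra~\cite{Turra} for transport noise. Hensel~\cite{Hensel} showed that it also
occurs for \eqref{eq:SPME}--\eqref{eq:BC}, and he identified the mechanism.
Diffusion moves the edge of the support by $O(t^{\frac1{m+1}})$, while the noise
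translates the profile by an amount of order $t^{\frac12}$. A translated
Barenblatt profile lying above the solution therefore leaves $I$ at some time.
We keep this idea and this barrier.

The difficulty is to justify the comparison, since a weak solution is only known
to be continuous in $H^{-1}$ and to lie in $L^{m+1}$. The proof in~\cite{Hensel}
constructs Wong--Zakai approximations and shows that they converge in $L^1$, by
doubling space and time variables after a shift and a truncation. It then builds
a maximal viscosity subsolution in a domain with Brownian lateral boundary and
appeals to the viscosity theory of the deterministic equation. Since then,
Dirichlet problems with conservative noise have been treated in the kinetic
framework by Clini~\cite{Clini} and in the entropy framework by Du, Liu and
Wang~\cite{DLW}. Sauerbrey and Utley~\cite{SU} have studied the propagation of
the support along the stochastic flow on the torus, using localized energy
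estimates. We use none of these results.

Instead, we prove a comparison principle for weak solutions as they stand. A
function $f$ is non-positive exactly when $\int_x^yf\leq0$ for all $x<y$. We
estimate a convex function of these masses, averaged over the endpoints $x$ and
$y$, and this involves no derivative of the solution. The only tools are It\^o's
formula for real semimartingales and the heat equation on an interval. The method
has several antecedents. Comparing integrated masses for the one-dimensional
porous medium equation is the idea of V\'azquez's shifting
comparison~\cite{Vazquez83}. Studying the increment of a solution between two
free points (here, the increment of a primitive of $f$) goes back to
Kru\v{z}kov~\cite{Kruzkov}; see also Andrews and Clutterbuck~\cite{AC}. Applying
It\^o's formula to a smoothed positive part is the standard route to comparison
for stochastic PDEs, as in~\cite{DP}.

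\subsection*{Notation}
The process $B$ is a Brownian motion with respect to a filtration satisfying the
usual conditions on a probability space $(\Omega,\mathcal F,\Prob)$. We write
$\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}(I)$ with $H^1_0(I)$. The
class $\Hsp$ consists of the continuous adapted $H^{-1}(I)$-valued processes that
belong to $L^{m+1}(\Omega\times(0,T)\times I)$ for every finite $T$. Our test
functions are
\[
\D:=\{\phi\in C^\infty(\bar I)\colon\phi(0)=\phi(L)=0\}.
\]
For $r\in\R$ we set $r^m:=|r|^{m-1}r$ and $r_+:=\max\{r,0\}$. The indicator of a
set $A$ is $\chi_A$. A prime denotes the derivative of a function of one real
variable, with $\omega$ and $t$ held fixed.

\section{Main result}
We begin with the notion of solution, and introduce sub- and supersolutions at
the same time.

\begin{definition}
\label{def:weak}
For $u\in\Hsp$ and $\phi\in\D$ define the continuous adapted process
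\[
A^\phi_t(u):=\langle u(t)-u(0),\phi\rangle
-\int_0^t\!\!\int_I\Big(u^m+\frac{\nu^2}{2}u\Big)\phi''\dx\ds
+\nu\int_0^t\!\!\int_Iu\,\phi'\dx\dB_s.
\]
We call $u$ a \emph{weak solution} of \eqref{eq:SPME}--\eqref{eq:BC} if
$u(0)=u_0$ and, for each $\phi\in\D$, almost surely $A^\phi(u)\equiv0$. We call
$u$ a \emph{subsolution} (resp.\ \emph{supersolution}) if, for each non-negative
$\phi\in\D$, the process $A^\phi(u)$ is almost surely non-increasing (resp.\
non-decreasing).
\end{definition}

\begin{remark}
The unique weak solution considered in~\cite{Hensel} is the one provided by
Dareiotis and Gess~\cite[Section~3]{DG}, who solve the equation in the Gelfand
triple $L^{m+1}\subset H^{-1}\subset(L^{m+1})^*$. Pairing their equation with
$-\phi''$ gives $A^\phi(u)\equiv0$ for $\phi\in\D$, so it is a weak solution in
our sense. In~\cite{Hensel} this identity is displayed only for
$\phi\in\Ccpt(I)$. Those test functions alone do not encode \eqref{eq:BC}, as
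formula \eqref{eq:defect} below shows, which is why we display it for all of
$\D$. Uniqueness and non-negativity need not be assumed, because both follow from
Proposition~\ref{prop:comparison}.
\end{remark}

\begin{theorem}[Hensel~\cite{Hensel}]
\label{thm:main}
Let $u$ be the weak solution of \eqref{eq:SPME}--\eqref{eq:BC} with initial datum
$u_0\in\Ccpt(I;[0,\infty))$, and let $\Text:=\inf\{t\geq0\colon u(t)=0\}$. There
is $M>0$, depending only on $u_0$ and $m$, such that for
\begin{equation}
\label{eq:hatT}
\hatT:=\inf\big\{t\geq0\colon\nu|B_t|\geq L+Mt^{\frac1{m+1}}\big\}
\end{equation}
we have, almost surely, $u(t)=0$ for all $t\geq\hatT$. In particular,
\[
\Prob(\Text\leq T)\geq\Prob(\hatT\leq T)\quad\text{for all }T\in(0,\infty).
\]
Moreover, $\Prob(\Text<\infty)=\Prob(\hatT<\infty)=1$.
\end{theorem}

The statement in the arXiv version of~\cite{Hensel} has $|B_t|$ in place of
$\nu|B_t|$, although the proof there moves the interval by $\nu B_t$. For
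$\nu\geq1$, dropping the factor can only increase $\hatT$, which stays finite by
\eqref{eq:tail}. So Theorem~\ref{thm:main} implies that statement. For $\nu<1$
the factor cannot be dropped; see Remark~\ref{rem:nu}.

\section{Outline of the strategy}
The proof rests on two statements. The first is the comparison principle.

\begin{proposition}
\label{prop:comparison}
Let $u$ be a subsolution and $w$ a supersolution, with deterministic initial
values $u(0)\leq w(0)$ in $L^2(I)$. Then $u\leq w$ almost everywhere in
$\Omega\times(0,\infty)\times I$.
\end{proposition}

To see why this should hold, put $f=u-w$ and $g=u^m-w^m$, so that $fg\geq0$, and
let $Z(x,y)=\int_x^yf$. For a convex $\eta$ vanishing on $(-\infty,0]$, a formal
application of It\^o's formula gives
\[
\frac{\mathrm d}{\mathrm dt}\,\E\iint_{x<y}\eta(Z)\dx\dy
\leq-\E\iint_{x<y}\eta''(Z)\big((fg)(x)+(fg)(y)\big)\dx\dy\leq0.
\]
Indeed, the terms containing $\nu$ cancel up to a mixed derivative
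$\partial_x\partial_y\eta(Z)$, whose integral has the right sign. In
Section~\ref{sec:comparison} we make this rigorous by smoothing the test function
$\chi_{(x,y)}$.

The second statement supplies the barrier.

\begin{lemma}
\label{lem:shift}
Let $v\colon\R\times[0,\infty)\to[0,\infty)$ be bounded and continuous, with
$\partial_tv=\partial_{xx}v^m$ in the sense of distributions on
$\R\times(0,\infty)$. Then $W(x,t):=v(x+\nu B_t,t)$, $x\in I$, is a
supersolution.
\end{lemma}

In Section~\ref{sec:extinction} we take a Barenblatt solution for $v$. Then $W$
vanishes on $I$ at time $\hatT$, so it is still a supersolution when stopped at
$\hatT$. Comparing $u$ with the stopped process shows both that $u$ reaches zero
and that it stays there.

\section{Comparison by means of masses of intervals}
\label{sec:comparison}

\subsection{The smoothing operators}
For $f\in L^1(I)$ and $\eps>0$, let $S_\eps f$ and $N_\eps f$ be the solutions at
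time $\eps$ of the heat equation on $I$ with initial datum $f$ and zero
Dirichlet, resp.\ Neumann, boundary conditions. They are obtained by convolving
the odd, resp.\ even, $2L$-periodic extension of $f$ with a Gaussian. Both are
smooth on $\bar I$. Furthermore $S_\eps f\in\D$, and $S_\eps f\geq0$ if $f\geq0$.
For $1\leq p<\infty$, both operators are contractions on $L^p(I)$ and converge
strongly to the identity as $\eps\to0$.

Convolution with a Gaussian is symmetric and commutes with differentiation.
Hence, for $f\in L^1(I)$, $0<x<y<L$ and $\phi:=S_\eps\chi_{(x,y)}$,
\begin{equation}
\label{eq:adjoint}
\int_If\phi=\int_x^yS_\eps f,\qquad
-\int_If\phi'=\int_x^y(N_\eps f)',\qquad
\int_If\phi''=\int_x^y(S_\eps f)''.
\end{equation}
(Extend $f$ oddly in the first and third identities and evenly in the second, and
integrate over a period.)

\subsection{Proof of Proposition~\ref{prop:comparison}
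{\normalfont(Comparison principle)}}
Set
\[
f:=u-w,\qquad g:=u^m-w^m,\qquad h:=g+\frac{\nu^2}{2}f,
\]
and write $f_\eps:=S_\eps f$, $\tilde f_\eps:=N_\eps f$ and $h_\eps:=S_\eps h$.
Fix $T\in(0,\infty)$. On $\Omega\times(0,T)\times I$ we have
$f\in L^{m+1}\subset L^2$ and $h\in L^{\frac{m+1}{m}}$. Let
$\Tri:=\{(x,y)\colon0<x<y<L\}$ and
\[
\eta(r):=r_+-\arctan r_+.
\]
Then $\eta\in C^2(\R)$, $0\leq\eta'\leq1$ and $0\leq\eta''\leq1$. Also
$\eta(r)=0$ for $r\leq0$ and $\eta(r)>0$ for $r>0$.

\smallskip
\emph{Step 1 (It\^o's formula for a fixed interval).}
For $(x,y)\in\Tri$, the function $\phi:=S_\eps\chi_{(x,y)}$ is a non-negative
element of $\D$. Define $Z_\eps(x,y,t):=\langle f(t),\phi\rangle$. By
Definition~\ref{def:weak} and \eqref{eq:adjoint},
\[
\mathrm dZ_\eps=\big(h_\eps'(y)-h_\eps'(x)\big)\dt
+\nu\big(\tilde f_\eps(y)-\tilde f_\eps(x)\big)\dB_t+\mathrm dA_t,
\]
where $A:=A^\phi(u)-A^\phi(w)$ is continuous and non-increasing, and
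$Z_\eps(x,y,0)\leq0$. Apply It\^o's formula to $\eta(Z_\eps)$. The initial term
vanishes, and $\int\eta'(Z_\eps)\,\mathrm dA\leq0$. The stochastic integral has
mean zero, because $\eta'$ is bounded and $f\in L^2$. Thus
\begin{equation}
\label{eq:ito}
\begin{aligned}
\E\,\eta\big(Z_\eps(x,y,T)\big)\leq\E\int_0^T\Big[
&\eta'(Z_\eps)\big(h_\eps'(y)-h_\eps'(x)\big)\\
&+\frac{\nu^2}{2}\eta''(Z_\eps)\big(\tilde f_\eps(y)-\tilde f_\eps(x)\big)^2
\Big]\dt.
\end{aligned}
\end{equation}
The integrand is bounded in absolute value by
$C_\eps(\|h\|_{L^1(I)}+\|f\|_{L^2(I)}^2)$, uniformly in $(x,y)$. We may therefore
integrate \eqref{eq:ito} over $\Tri$ and use Fubini's theorem.

\smallskip
\emph{Step 2 (Integration over the endpoints).}
For almost every $(\omega,t)$ we have $f\in L^{m+1}(I)$, and then
$Z_\eps=\int_x^yf_\eps$ by \eqref{eq:adjoint}. So
$\partial_yZ_\eps=f_\eps(y)$, $\partial_xZ_\eps=-f_\eps(x)$, and
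$\eta'(Z_\eps)=0$ on the diagonal $x=y$. Since $h_\eps(0)=h_\eps(L)=0$,
integration by parts produces no boundary terms in
\begin{align*}
\int_x^L\eta'(Z_\eps)h_\eps'(y)\dy
&=-\int_x^L\eta''(Z_\eps)(f_\eps h_\eps)(y)\dy,\\
-\int_0^y\eta'(Z_\eps)h_\eps'(x)\dx
&=-\int_0^y\eta''(Z_\eps)(f_\eps h_\eps)(x)\dx.
\end{align*}
Integrating first in $x$ and then in $y$, we also find
\[
\iint_\Tri\eta''(Z_\eps)f_\eps(x)f_\eps(y)\dx\dy
=\int_0^L\eta'\big(Z_\eps(0,y)\big)f_\eps(y)\dy
=\eta\big(Z_\eps(0,L)\big)\geq0.
\]
Insert the first two identities into the integral of \eqref{eq:ito} over $\Tri$,
and add $\nu^2$ times the last, non-negative, quantity to the time integrand on
the right. This gives
\begin{equation}
\label{eq:key}
\E\iint_\Tri\eta\big(Z_\eps(x,y,T)\big)\dx\dy
\leq\E\int_0^T\!\!\iint_\Tri\eta''(Z_\eps)\,R_\eps\dx\dy\dt,
\end{equation}
where
\[
R_\eps:=-(f_\eps h_\eps)(x)-(f_\eps h_\eps)(y)+\nu^2f_\eps(x)f_\eps(y)
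+\frac{\nu^2}{2}\big(\tilde f_\eps(y)-\tilde f_\eps(x)\big)^2.
\]

\smallskip
\emph{Step 3 (The limit $\eps\to0$).}
By dominated convergence, $f_\eps,\tilde f_\eps\to f$ in $L^{m+1}$ and
$h_\eps\to h$ in $L^{\frac{m+1}{m}}$ on $\Omega\times(0,T)\times I$. By
H\"older's inequality, $R_\eps$ converges in $L^1(\Omega\times(0,T)\times\Tri)$
to
\[
-(fh)(x)-(fh)(y)+\frac{\nu^2}{2}\big(f(x)^2+f(y)^2\big)=-(fg)(x)-(fg)(y)\leq0.
\]
Hence $(R_\eps)_+\to0$ in $L^1$. As $0\leq\eta''\leq1$, the right-hand side of
\eqref{eq:key} is at most $\|(R_\eps)_+\|_{L^1}$, so the left-hand side tends to
zero.

For almost every $T$ we have $f(T)\in L^{m+1}(I)$ almost surely, and then
$Z_\eps(x,y,T)\to\int_x^yf(z,T)\dz$. For such $T$, Fatou's lemma yields
\[
\E\iint_\Tri\eta\Big(\int_x^yf(z,T)\dz\Big)\dx\dy=0.
\]
By continuity in $(x,y)$, almost surely $\int_x^yf(z,T)\dz\leq0$ for all
$(x,y)\in\Tri$. Therefore $f(T)\leq0$ almost everywhere in $\Omega\times I$.\qed

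\section{Finite time extinction}
\label{sec:extinction}

\subsection{Proof of Lemma~\ref{lem:shift} {\normalfont(Transported solutions)}}
The process $W$ is bounded, continuous and adapted, so $W\in\Hsp$. Let
$\phi\in\D$. For a continuous function $k$ on $\R$, the substitution $\xi=x+z$
and Leibniz's rule give
\begin{align*}
\partial_z\int_Ik(x+z)\phi(x)\dx&=-\int_Ik(x+z)\phi'(x)\dx,\\
\partial_{zz}\int_Ik(x+z)\phi(x)\dx
&=\int_Ik(x+z)\phi''(x)\dx+\phi'(0)k(z)-\phi'(L)k(L+z).
\end{align*}
Put $\Gamma(z,t):=\int_Iv(x+z,t)\phi(x)\dx$. The equation for $v$ gives
\[
\partial_t\Gamma=\partial_{zz}\int_Iv^m(x+z,t)\phi(x)\dx
\]
in the sense of distributions. The formulas above, with $k=v(\cdot,t)$ and
$k=v^m(\cdot,t)$, show that $\partial_z\Gamma$, $\partial_{zz}\Gamma$ and
$\partial_t\Gamma$ are continuous on $\R\times[0,\infty)$. So It\^o's formula
applies to $\Gamma(\nu B_t,t)=\langle W(t),\phi\rangle$, and it gives
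\begin{equation}
\label{eq:defect}
A_t^\phi(W)=\int_0^t\big(\phi'(0)H(0,s)-\phi'(L)H(L,s)\big)\ds,
\qquad H:=W^m+\frac{\nu^2}{2}W\geq0.
\end{equation}
If $\phi\geq0$, then $\phi'(0)\geq0\geq\phi'(L)$, so $A^\phi(W)$ is
non-decreasing.\qed

\subsection{Proof of Theorem~\ref{thm:main} {\normalfont(Extinction after the
time $\hatT$)}}
Write $\alpha:=\frac1{m+1}<\frac12$. Let $J=[c-r,c+r]\subset I$ be the smallest
interval containing the support of $u_0$. (If $u_0\equiv0$, any such interval
with $r>0$ will do.) For $t_0>0$, the Barenblatt solution
\[
v(x,t):=\bigg(\frac{m-1}{2m(m+1)}\,
\frac{\big(\varrho(t)^2-(x-c)^2\big)_+}{t+t_0}\bigg)^{\frac1{m-1}},
\qquad\varrho(t):=r\Big(1+\frac t{t_0}\Big)^\alpha,
\]
satisfies the hypotheses of Lemma~\ref{lem:shift}; see
\cite[Chapter~4]{Vazquez07}. Since $u_0$ vanishes to infinite order at $c\pm r$,
we have $u_0^{m-1}\leq C(r^2-(x-c)^2)_+$ for some $C=C(u_0,m)$. We can thus fix
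$t_0=t_0(u_0,m)$ so small that $u_0\leq v(\cdot,0)$.

Set $M:=rt_0^{-\alpha}$. Then $\varrho(t)\leq r+Mt^\alpha$, so the supersolution
$W(x,t)=v(x+\nu B_t,t)$ satisfies
\begin{equation}
\label{eq:support}
W(x,t)=0\quad\text{whenever}\quad\dist(x+\nu B_t,J)>Mt^\alpha.
\end{equation}
On $\{\hatT<\infty\}$, every $x\in I$ satisfies
$\dist(x+\nu B_{\hatT},J)>\nu|B_{\hatT}|-L=M\hatT^\alpha$, so $W(\hatT)=0$ in
$I$. The stopped process is therefore
\[
w(t):=W(t\wedge\hatT)=W(t)\chi_{\{t\leq\hatT\}}.
\]
It belongs to $\Hsp$, and $A^\phi_t(w)=A^\phi_{t\wedge\hatT}(W)$ for
$\phi\in\D$. Hence $w$ is a supersolution. Applying
Proposition~\ref{prop:comparison} to the pairs $(0,u)$ and $(u,w)$, we obtain
\begin{equation}
\label{eq:sandwich}
0\leq u\leq W\chi_{\{t\leq\hatT\}}\quad\text{almost everywhere in }
\Omega\times(0,\infty)\times I.
\end{equation}
Thus, almost surely, $u(t)=0$ for almost every $t>\hatT$. By continuity in
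$H^{-1}$ this holds for every $t\geq\hatT$. In particular, $\Text\leq\hatT$
almost surely.

Finally, the density of $B_t$ is bounded by $(2\pi t)^{-1/2}$, so
\begin{equation}
\label{eq:tail}
\Prob(\hatT>t)\leq\Prob\big(\nu|B_t|<L+Mt^\alpha\big)
\leq\frac{L+Mt^\alpha}{\nu\sqrt t}\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
Hence $\hatT$ and $\Text$ are almost surely finite.\qed

\begin{remark}
\label{rem:nu}
We show that the factor $\nu$ in \eqref{eq:hatT} is needed when $\nu<1$. Take
$u_0\not\equiv0$ with support in $(0,(1-\nu)L)$, and let $J$ and $M$ be as above.
Choose $\delta>0$ such that $K:=J+[-2\delta,\nu L+2\delta]\subset I$. Given any
$M'>0$, pick $T>0$ with $MT^\alpha\leq\delta$ and $\nu M'T^\alpha<\delta$. The
event
\[
E:=\big\{-\delta\leq-\nu B_t\leq\nu L+\delta\text{ for all }t\leq T\big\}
\cap\big\{-B_T\geq L+M'T^\alpha\big\}
\]
has positive probability. On $E$ we have
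$\inf\{t\geq0\colon|B_t|\geq L+M't^\alpha\}\leq T$. However, by
\eqref{eq:support} and \eqref{eq:sandwich}, almost surely on $E$ the function
$u(t)$ vanishes outside $K$ for almost every $t\leq T$. Take $\phi\in\Ccpt(I)$
equal to $1$ near $K$. The spatial integrals against $\phi'$ and $\phi''$ in
$A^\phi_T(u)$ then vanish, so $\langle u(T),\phi\rangle=\int_Iu_0>0$ almost
surely on $E$. Thus, without the factor $\nu$, the first assertion of
Theorem~\ref{thm:main} fails for every choice of the constant.
\end{remark}

\end{document}
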